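\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OCK}{\mathcal{O}_{(P,Q,\psi)}(J)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[The simplicity theorem for Cuntz-Pimsner rings]
{A short proof of the simplicity theorem for Cuntz-Pimsner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Carlsen, Ortega and Pardo that a
relative Cuntz-Pimsner ring $\OCK$ is simple exactly when $J$ is super maximal
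and satisfies condition (L). No hypothesis is added. The same argument
determines when all ideals are graded, and when each non-zero ideal contains a
non-zero graded one. An example shows that for the last property condition (L)
must be slightly modified.
\end{abstract}

\maketitle

\section{Introduction}

The relative Cuntz-Pimsner rings $\OCK$ of Carlsen and Ortega \cite{CaOr} are
ring-theoretic counterparts of the $C^*$-algebras of Pimsner \cite{Pi}. They
include Leavitt path algebras and crossed products by an automorphism, and their
graded ideals were classified in \cite{CaOr}. Carlsen, Ortega and Pardo then
characterized the simple ones \cite[Theorem 5.3]{COP}, extending the criterion
for Leavitt path algebras (see \cite{AbAr} and \cite{To}). Our aim is to give a
short proof of their theorem in its full generality (Theorem \ref{thm:simple}).

The problem is to pass between non-graded ideals of $\OCK$ and certain ideals of
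the coefficient ring $R$, called invariant cycles. In
\cite[Proposition 2.6]{COP} a cycle is reached in three stages. One builds a
graded ideal carrying a family of degree-shifting bimodule maps, shows from the
structure theory of graded ideals that it meets $R$, and then descends through a
filtration. For the converse one finds a spanning set for the ideal defined by a
cycle and compares three families of linear relations.

We avoid all of these steps by working in the subring
$R\oplus Q\oplus Q^{\otimes 2}\oplus\cdots$. If a non-zero ideal has no non-zero
element of degree $0$, then it meets this subring, and a cycle can be read off
from the first and last coefficients of its shortest elements (Proposition
\ref{prop:cycle}). Conversely, a cycle defines an ideal $W$ of the subring with
no non-zero homogeneous element, and the elements $a$ such that
$aQ^{\otimes m}\subseteq W$ for large $m$ form a non-graded ideal of $\OCK$
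(Proposition \ref{prop:ideal}). No uniqueness theorem is needed, and the
classification of graded ideals serves only to translate ``super maximal'' into
``graded simple''.

Several ingredients are borrowed. The choice of shortest elements is made in
\cite{COP} and is a standard device for graded rings (see \cite{Je} and
\cite{NyOi}). The elements $x-\eta(x)$ and the inclusion $DQ\subseteq QD$ used in
Proposition \ref{prop:ideal} also come from \cite{COP}. Removing $P$ by right
multiplication imitates the removal of ghost edges in Leavitt path algebras (see
\cite{AbAr} and \cite{AMMS}), and we calculate inside the graded ring as in
\cite{CFHL}. Lundstr\"om and \"Oinert \cite{LuOi} have shortened the proof for
Leavitt path algebras by studying centres of corners. That method needs
idempotents, whose existence is not assumed here.

\subsection*{Contents}

Section \ref{sec:prelim} lists what we use from \cite{CaOr} and proves one
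elementary lemma. The two propositions are proved in Section \ref{sec:L}, and
the simplicity theorem is deduced in Section \ref{sec:simple}. The remaining
sections are supplements which that proof does not use. Section \ref{sec:K}
recovers the criterion of \cite{COP} for all ideals to be graded. Section
\ref{sec:iip} treats the ideal intersection property, and corrects two
intermediate theorems through which the original proof of the simplicity theorem
passes (Theorem \ref{thm:iip} and Example \ref{ex}).

\subsection*{Notation and conventions}

Rings need not have units, ideals are two-sided, and $\N=\{1,2,\dots\}$. A ring
is called simple if it has no ideals besides $0$ and itself. For subsets $X,Y$
of a ring, $XY$ is the additive group generated by the products $xy$ with
$x\in X$ and $y\in Y$. All references to \cite{COP}, including the correction,
are to the 2011 preprint. The journal version is numbered differently and has
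not been compared.

\section{Preliminaries}\label{sec:prelim}

We first recall the setting of \cite{CaOr}, and then rewrite it in terms of the
multiplication of $\OCK$.

Fix a ring $R$ and an \emph{$R$-system} $(P,Q,\psi)$, that is, two $R$-bimodules
and a bimodule homomorphism $\psi:P\otimes_RQ\to R$. Put
$\theta_{q,p}(q')=q\psi(p\otimes q')$ and $\theta_{p,q}(p')=\psi(p'\otimes q)p$.
We assume \emph{condition (FS)}: each finite subset of $Q$ is fixed pointwise by
a finite sum of maps $\theta_{q,p}$, and each finite subset of $P$ by a finite
sum of maps $\theta_{p,q}$. Let $\Delta(r)$ be the left action of $r\in R$ on
$Q$. We also fix an ideal $J$ of $R$ which is \emph{$\psi$-compatible} (for
$x\in J$, $\Delta(x)$ is a finite sum of maps $\theta_{q,p}$) and
\emph{faithful} ($J\cap\ker\Delta=0$). These are the standing assumptions of
\cite{COP}.

A \emph{covariant representation} $(S,T,\sigma,B)$ consists of a ring
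homomorphism $\sigma:R\to B$ and $R$-bimodule homomorphisms $S:P\to B$ and
$T:Q\to B$ with $S(p)T(q)=\sigma(\psi(p\otimes q))$. It is \emph{Cuntz-Pimsner
invariant relative to $J$} if $\sigma(x)=\sum T(q_i)S(p_i)$ whenever $x\in J$ and
$\Delta(x)=\sum\theta_{q_i,p_i}$.

An ideal $I$ of $R$ is \emph{$\psi$-invariant} if $\psi(p\otimes xq)\in I$ for
all $p\in P$, $x\in I$ and $q\in Q$. There is then an induced $R/I$-system
$(P/IP,Q/QI,\psi_I)$. A \emph{$T$-pair} $(I,J')$ consists of such an ideal $I$
and an ideal $J'\supseteq I$ for which $J'/I$ is faithful and
$\psi_I$-compatible.

Write $A=\OCK$. We use the following facts from \cite{CaOr}.

\begin{enumerate}
\item[(F1)] The ring $A$ is generated by a covariant representation
$(S,T,\sigma,A)$. Composition with it gives a bijection from the ring
homomorphisms $A\to B$ to the covariant representations on $B$ which are
Cuntz-Pimsner invariant relative to $J$. There is a grading
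$A=\bigoplus_{k\in\Z}A_k$ in which $\sigma(R)$, $T(Q)$ and $S(P)$ have degrees
$0$, $1$ and $-1$ \cite[Section 3, especially Theorem 3.18]{CaOr}.
\item[(F2)] The map $\sigma$ is injective, and $\sigma(x)\in T(Q)S(P)$ if and
only if $x\in J$ \cite[Theorem 3.18 and Proposition 3.28]{CaOr}.
\item[(F3)] The systems $(P^{\otimes m},Q^{\otimes m},\psi_m)$, $m\in\N$,
obtained by iterating $\psi$ satisfy (FS) \cite[Lemma 3.8]{CaOr}.
\item[(F4)] The graded ideals of $A$ correspond bijectively to the $T$-pairs
$(I,J')$ with $J\subseteq J'$, the ideals $0$ and $A$ corresponding to $(0,J)$
and $(R,R)$ \cite[Theorem 7.27]{CaOr}.
\end{enumerate}

If $q\in Q^{\otimes m}$ has image $0$ in $A$, then $\psi_m(p\otimes q)=0$ for
all $p\in P^{\otimes m}$ by (F2), so $q=0$ by (F3). The same argument applies to
$P^{\otimes m}$. We therefore regard $R$, $P$ and $Q$ as subsets of $A$, and
identify $Q^{\otimes m}$ with $Q^m$ and $P^{\otimes m}$ with $P^m$. Then
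\begin{equation*}
RQ+QR\subseteq Q,\qquad RP+PR\subseteq P,\qquad PQ\subseteq R,\qquad R\cap QP=J.
\end{equation*}
In particular $A$ is the sum of $R$ and the groups $Q^i$, $P^j$ and $Q^iP^j$ with
$i,j\in\N$. Condition (FS) gives $Q=QR$ and $P=RP$. We write $a_k$ for the
component of $a\in A$ in $A_k$.

\begin{lemma}\label{lem}
Let $m\in\N$.
\begin{enumerate}
\item If $a\in Q^mA$, then $a=\theta a$ for some $\theta\in Q^mP^m$, so
$P^ma\ne0$ unless $a=0$. This applies to every $a\in\sum_{k\ge m}A_k$.
\item If $a\in AP^m$, then $a=a\theta$ for some $\theta\in Q^mP^m$, so
$aQ^m\ne0$ unless $a=0$. This applies to every $a\in\sum_{k\le -m}A_k$.
\item If $k\in\Z$ and $a\in A_k$, then $aQ^l\subseteq Q^{k+l}$ for all large $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $a=\sum q_ib_i$ with $q_i\in Q^m$, and use (F3) to find $\theta$
with $\theta q_i=q_i$ for all $i$. If $k\ge m$, then
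$A_k=Q^k+\sum_{j\ge1}Q^{k+j}P^j\subseteq Q^mA$, since $Q=QR$. Part (2) is
symmetric. Part (3) holds because $P^jQ^l\subseteq Q^{l-j}$ for $l>j$.
\end{proof}

\section{Condition (L)}\label{sec:L}

Here we construct a cycle from an ideal (Proposition \ref{prop:cycle}) and an
ideal from a cycle (Proposition \ref{prop:ideal}).

\begin{definition}[{\cite[Definition 3.1]{COP}}]\label{def:L}
An ideal $I$ of $R$ with $PIQ\subseteq I$ is an \emph{invariant cycle} if, for
some $n\in\N$, there is an injective $R$-bimodule homomorphism $\eta:I\to Q^n$
with
\begin{equation}\label{eq:cycle}
\eta(pxq)=p\,\eta(x)\,q\qquad(p\in P,\ x\in I,\ q\in Q).
\end{equation}
The ideal $J$ satisfies \emph{condition (L)} if it contains no non-zero
invariant cycle.
\end{definition}

In \cite{COP} the cycles excluded are those contained in $\bigcap_kJ^{[k]}$,
where $J^{[1]}=J$ and $J^{[k+1]}=\{x\in J\mid PxQ\subseteq J^{[k]}\}$. This is
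the same condition, since $PIQ\subseteq I\subseteq J$ gives $I\subseteq J^{[k]}$
by induction on $k$.

\begin{prop}\label{prop:cycle}
If $A$ has a non-zero ideal $K$ with $K\cap A_0=0$, then $J$ contains a non-zero
invariant cycle.
\end{prop}

\begin{proof}
We first show that $aQ\ne0$ for every non-zero $a\in K$. By Lemma \ref{lem}(2),
an element $b\in A$ with $bQ=0$ has no component of negative degree. So if
$aQ=0$, the highest degree $k$ occurring in $a$ is positive, and Lemma
\ref{lem}(1) gives $p\in P^k$ with $pa_k\ne0$. Now $pa$ has highest degree $0$
and $paQ=0$. Hence $0\ne pa\in K\cap A_0$, a contradiction.

Call the difference between the highest and the lowest degree of a non-zero
element its \emph{width}, and let $n$ be the least width occurring in $K$. Take
an element of $K$ of width $n$ and multiply it repeatedly on the right by
elements of $Q$, keeping it non-zero. By Lemma \ref{lem}(3) we reach an element
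of $Q^k+\dots+Q^{k+n}$ for some $k\ge1$. Multiplying on the left by a suitable
element of $P^k$, we see from Lemma \ref{lem}(1) that
\begin{equation*}
M=K\cap(R+Q+\dots+Q^n)
\end{equation*}
is non-zero. In particular $n\ge1$.

The set $M$ is an $R$-bimodule and $PMQ\subseteq M$. By the minimality of $n$,
an element $a\in M$ is zero as soon as $a_0=0$ or $a_n=0$. Therefore
$I=\{a_0\mid a\in M\}$ is a non-zero invariant cycle, with $\eta(a_0)=a_n$.
Finally, given $a\in M$, choose $\theta\in QP$ with $\theta a_n=a_n$. Then
$a-\theta a$ lies in $K\cap(A_0+\dots+A_{n-1})=0$, and so
$a_0=\theta a_0\in R\cap QP=J$.
\end{proof}

\begin{prop}\label{prop:ideal}
If $J$ contains a non-zero invariant cycle, then $A$ has an ideal which is not
graded.
\end{prop}

\begin{proof}
Let $I\subseteq J$ be such a cycle, with map $\eta:I\to Q^n$, and put
\begin{gather*}
D=\{x-\eta(x)\mid x\in I\},\qquad W=\sum_{k\ge1}Q^kD,\\
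K=\{a\in A\mid aQ^m\subseteq W\text{ for all large }m\}.
\end{gather*}
The set $D$ is an $R$-bimodule, and $PDQ\subseteq D$ by \eqref{eq:cycle}. Lemma
\ref{lem}(1) gives $DQ\subseteq QPDQ\subseteq QD$. Hence $D\subseteq K$, and
\begin{equation*}
RW\subseteq W,\qquad WQ\subseteq QW\subseteq W,\qquad
PWQ\subseteq PQW\subseteq W.
\end{equation*}
Thus the additive group $K$ is stable under left multiplication by $R$, $Q$ and
$P$. It is also stable under right multiplication by them, because $RQ^m$,
$QQ^{m-1}$ and $PQ^{m+1}$ lie in $Q^m$. So $K$ is an ideal.

If $0\ne w\in Q^kD$, then Lemma \ref{lem}(1) gives $p\in P^k$ with
$0\ne pw\in D$. As $\eta$ is injective, both components of $pw$ are non-zero,
and hence so are both components $w_k$ and $w_{k+n}$ of $w$. Consequently, an
element of $Q^kD+\dots+Q^lD$ whose first and last summands are non-zero has
non-zero components in degrees $k$ and $l+n$. So $W$ contains no non-zero
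homogeneous element, and therefore
\begin{equation}\label{eq:hom}
\text{every homogeneous $a\in K$ satisfies $aQ^m=0$ for some $m\in\N$.}
\end{equation}

Now let $0\ne x\in I$. Since $x\in J\subseteq QP$, Lemma \ref{lem} gives first
$xQ\ne0$ and then $PxQ\ne0$. As $PxQ\subseteq I$, we may repeat this to get
$P^mxQ^m\ne0$ for every $m$. By \eqref{eq:hom}, the ideal $K$ contains
$x-\eta(x)$ but not its homogeneous component $x$.
\end{proof}

\section{Simplicity of $\OCK$}\label{sec:simple}

We can now prove the simplicity theorem. Its statement uses two more terms from
\cite{COP}.

\begin{definition}
A subring of $A$ has the \emph{ideal intersection property} if its intersection
with each non-zero ideal of $A$ is non-zero. The ideal $J$ is \emph{super
maximal} if every $T$-pair $(I,J')$ with $J\subseteq J'$ equals $(0,J)$ or
$(R,R)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.3]{COP}}]\label{thm:simple}
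Let $(P,Q,\psi)$ be an $R$-system satisfying (FS), let $J$ be a faithful
$\psi$-compatible ideal of $R$, and let $A=\OCK$. Then these five statements are
equivalent:
\begin{enumerate}
\item $A$ is simple.
\item $J$ is super maximal and $R$ has the ideal intersection property.
\item $J$ is super maximal and $A_0$ has the ideal intersection property.
\item $J$ is super maximal and satisfies condition (L).
\item Each non-zero covariant representation $(S',T',\sigma',B)$ which is
Cuntz-Pimsner invariant relative to $J$ induces an injective homomorphism
$A\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F4), $J$ is super maximal exactly when $A$ has no graded ideals besides $0$
and $A$. In particular, (1) implies that $J$ is super maximal.

$(1)\Rightarrow(4)$ now follows from Proposition \ref{prop:ideal}, and
$(4)\Rightarrow(3)$ from Proposition \ref{prop:cycle}.

$(3)\Rightarrow(1)$: A non-zero ideal $K$ contains the ideal generated by
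$K\cap A_0$. The latter is graded and non-zero, hence equal to $A$.

$(1)\Rightarrow(2)\Rightarrow(3)$: We have $R\subseteq A_0$, and $R\ne0$ unless
$A=0$, since $Q=QR$ and $P=RP$.

$(1)\Leftrightarrow(5)$: By (F1), statement (5) says that every non-zero ring
homomorphism defined on $A$ is injective. The kernels of these homomorphisms are
precisely the proper ideals of $A$.
\end{proof}

\section{Condition (K)}\label{sec:K}

Applied to graded quotients, the two propositions also tell us when all ideals
of $A$ are graded. We need one addition to (F4). If the graded ideal $H$
corresponds to $(I,J')$, then $(P/IP,Q/QI,\psi_I)$ satisfies (FS), and its
Cuntz-Pimsner ring relative to $J'/I$ is isomorphic to $A/H$ as a graded ring
\cite[Lemma 7.4, Theorems 7.11 and 7.27]{CaOr}.

\begin{definition}[{\cite[Definition 6.1]{COP}}]
The ideal $J$ satisfies \emph{condition (K)} if, for every $T$-pair $(I,J')$
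with $J\subseteq J'$, the ideal $J'/I$ satisfies condition (L) for the induced
$R/I$-system.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 6.2]{COP}}]
All ideals of $A$ are graded if and only if $J$ satisfies condition (K).
\end{theorem}

\begin{proof}
If (K) fails, then by Proposition \ref{prop:ideal} some graded quotient of $A$
has a non-graded ideal, and its preimage in $A$ is not graded. Conversely, let
$K$ be a non-graded ideal, and let $H=\bigoplus_k(K\cap A_k)$. Then $K/H$ is a
non-zero ideal of $A/H$ which meets $(A/H)_0$ trivially. By Proposition
\ref{prop:cycle}, the $T$-pair of $H$ violates (K).
\end{proof}

\section{The ideal intersection property}\label{sec:iip}

By Proposition \ref{prop:cycle}, condition (L) implies that $A_0$ has the ideal
intersection property. The converse is asserted for all $J$ in
\cite[Proposition 2.6 and Theorem 3.2]{COP}. We show that it holds once
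condition (L) is slightly weakened, and that the change is necessary.

\begin{definition}
The ideal $J$ satisfies \emph{condition (L$'$)} if there is no non-zero
invariant cycle $I\subseteq J$ whose map $\eta:I\to Q^n$ can be chosen with
$P^n\eta(I)\subseteq J$.
\end{definition}

A requirement of this kind appears in a commented-out passage of the source file
of \cite[Definition 3.1]{COP}, but not in the definition adopted there.

\begin{theorem}\label{thm:iip}
These three statements are equivalent:
\begin{enumerate}
\item $J$ satisfies condition (L$'$).
\item $A_0$ has the ideal intersection property.
\item Each non-zero ideal of $A$ contains a non-zero graded ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: It is enough to show that the cycle built in Proposition
\ref{prop:cycle} satisfies $P^n\eta(I)\subseteq J$. For $a\in M$ we have
$a_0\in QP$, so $a_0=a_0\theta$ for some $\theta\in QP$. The minimality of $n$
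gives $a=a\theta$, and hence $P^na_n=P^na_n\theta\subseteq R\cap QP=J$.

$(2)\Rightarrow(1)$: Suppose that the cycle in the proof of Proposition
\ref{prop:ideal} satisfies $P^n\eta(I)\subseteq J$. Then
$\eta(I)\subseteq Q^nP^n\eta(I)\subseteq Q^nJ$, so $D\subseteq QA\cap AP$. Lemma
\ref{lem} gives $D\subseteq QPDQP\subseteq QDP$. By iteration, $D$ lies in
$H=\bigcap_{m\ge1}AP^m$, which is an ideal because $P^{m+1}Q\subseteq P^m$. The
ideal $K\cap H$ contains $D\ne0$, and it meets $A_0$ trivially by \eqref{eq:hom}
and Lemma \ref{lem}(2).

$(2)\Leftrightarrow(3)$: An element of $A_0$ generates a graded ideal, and a
non-zero graded ideal meets $A_0$ non-trivially by Lemma \ref{lem}.
\end{proof}

\begin{example}\label{ex}
We construct a maximal faithful $\psi$-compatible ideal which satisfies (L$'$)
but not (L). Let $F$ be a field with an automorphism $\alpha$ of infinite order.
Form the unital ring $R$ by adjoining to $F$ elements $x,y,z$ subject to
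\begin{equation*}
x\lambda=\lambda x,\qquad y\lambda=\alpha(\lambda)y,\qquad z\lambda=\lambda z
\qquad(\lambda\in F),
\end{equation*}
and to the vanishing of all words of length two in $x,y,z$ except $zy$. Thus
$1,x,y,z,zy$ is a basis of $R$ over $F$. Extend $\alpha$ to an endomorphism of
$R$ by $\alpha(x)=x$, $\alpha(y)=y$ and $\alpha(z)=0$.

Let $Q=tR$ and $P=Rs$ be a free right and a free left module of rank one, made
into an $R$-system by
\begin{equation*}
rt=t\alpha(r),\qquad sr=\alpha(r)s,\qquad \psi(rs\otimes tr')=rr'.
\end{equation*}
The maps $\theta_{t,s}$ and $\theta_{s,t}$ are identities, so (FS) holds. Since
$\Delta(r)=\theta_{t\alpha(r),s}$, every ideal is $\psi$-compatible, and
$\ker\Delta=Fz+Fzy$. The ideal $J=Fx$ is therefore faithful. A strictly larger
ideal contains some $w=\lambda+\mu y+w'\ne0$ with $\lambda,\mu\in F$ and
$w'\in\ker\Delta$. Either $w$ or $zw=\lambda z+\mu zy$ is a non-zero element of
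$\ker\Delta$, so $J$ is maximal among faithful ideals.

Both $x$ and $ty$ commute with $F$ and are annihilated on either side by
$x$, $y$ and $z$. Hence $\eta(x\lambda)=ty\lambda$ defines an injective bimodule
homomorphism $J\to Q$. In $A$ we have $s(x\lambda)t=x\alpha(\lambda)$ and
$s(ty\lambda)t=ty\alpha(\lambda)$. So $J$ is an invariant cycle, and (L) fails.

A cycle violating (L$'$) would have to be $J$ itself, with $\eta(x)=t^n\mu x$
for some $n\in\N$ and $0\ne\mu\in F$. As $x$ commutes with $F$, so does
$\eta(x)$. This gives $\alpha^n(\lambda)=\lambda$ for all $\lambda\in F$, which
is impossible. Thus (L$'$) holds, and $A_0$ has the ideal intersection property.
\end{example}

\begin{remark}
The example contradicts the necessity of condition (L) in
\cite[Theorems 3.2 and 4.2]{COP}. The step which fails is near the end of the
proof of \cite[Proposition 2.6]{COP}, where $\eta(x)\in Q^k\eta(I)P^k$ is
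inferred from $x\in Q^kIP^k$. The proofs of those two theorems use (L) only
through its asserted equivalence with the ideal intersection property of $A_0$,
so Theorem \ref{thm:iip} repairs them with (L$'$) in place of (L).

The two conditions clearly agree when $J=0$ or $J=R$. They also agree when $R$
is semiprime. Indeed, if $I\subseteq J$ is a non-zero invariant cycle, then
$I^2\ne0$, $PI^2Q\subseteq(PIQ)(PIQ)\subseteq I^2$ and
$P^n\eta(I^2)=P^n\eta(I)I\subseteq J$. These cases cover the applications in
\cite{COP} to Toeplitz rings, Leavitt path algebras, crossed products and
fractional skew monoid rings. The simplicity theorem needs no change, as Theorem
\ref{thm:simple} shows.
\end{remark}

\end{document}
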